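# Nonlinearly stable localized matter waves with arbitrary quantum numbers in atomic-molecular Bose-Einstein condensates with space-modulated nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact localized states of a two-dimensional trapped atomic-molecular condensate with uniform nonzero coupling and smooth, bounded, space-modulated interactions, and we prove that they are nonlinearly stable. The first family is in closed form. It has any number $n$ of nodal rings and any vorticity $l$, and it allows arbitrary repulsive three-body terms. For $n=0$ these states are stable for every $l$ and every amplitude. For every pair $(n,l)$ they are stable above an amplitude threshold, provided that the detuning obeys an explicit inequality and the modulation is deep enough. The second family requires modulation of the atom-atom interaction only, and realizes any finite set of disjoint smooth closed curves as the nodal set of a stable state. Stability holds for all times and for all small perturbations of finite energy. The nodal states are strict local minima of the energy at fixed particle number, up to a global phase.

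---

Stimulated Raman transitions can convert condensed atoms into molecules [1], and the mixture is described by two Gross-Pitaevskii (GP) equations with a quadratic coupling [2]. Scattering lengths can also be patterned on submicron scales [3]. It is therefore natural to ask which matter waves a designed interaction profile can hold stably.

For one component, exact solutions are known from similarity transformations [4–6] and from the inverse approach, in which a coefficient is fitted to a chosen wave function [7]. Wu et al. [6] found exact vortices for attractive interactions and computed stability windows for the lowest radial state. For repulsive interactions they obtained stable multi-ring vortices numerically. For atomic-molecular mixtures, exact one-dimensional solitons are known [8]. Stable vortices have been found numerically in a trap [9] and, with spin-orbit coupling in free space, for charges up to five [10].

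The closest work is that of Yao, Li, Han, Wang and Liu [11], who introduced modulated nonlinearities in the two-dimensional trapped mixture. Their elliptic-function solutions and their three-body solutions require zero coupling. Their coupled solutions require a spatially modulated coupling, which they note had not been realized. Their stability analysis is linear and numerical, and in the elliptic family only the lowest principal quantum number is stable.

In this paper we remove these restrictions. The coupling is uniform, it can act together with three-body terms, and every pair of quantum numbers has a stable range. To our knowledge, these are the first proofs of nonlinear stability for exact states of this system with arbitrary vorticity and arbitrarily many nodes. All results are analytical.

## Results

### The coupled Gross-Pitaevskii equations and their reduction.

In trap units, the model of Ref. [11] is

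$$
\begin{aligned}
i\partial_t\Psi_a&=(H_a+g_a|\Psi_a|^2+g_{am}|\Psi_m|^2+\gamma_a|\Psi_a|^4)\Psi_a+\sqrt2\chi\Psi_a^*\Psi_m,\\
i\partial_t\Psi_m&=(H_m+\varepsilon+g_{am}|\Psi_a|^2+g_m|\Psi_m|^2+\gamma_m|\Psi_m|^4)\Psi_m+\tfrac{\chi}{\sqrt2}\Psi_a^2,
\end{aligned}\tag{1}
$$

where $H_a=-\frac12\Delta+\frac12r^2$, $H_m=-\frac14\Delta+r^2$, and $(r,\theta)$ are polar coordinates. The coupling $\chi>0$, the detuning $\varepsilon$ and the three-body coefficients $\gamma_a,\gamma_m\ge0$ are constants. The coefficients $g_a,g_{am},g_m$ are bounded real functions of position.

Put $u=\Psi_a$, $v=-\Psi_m$ and $c=\chi/\sqrt2$. Write $\langle u,v\rangle=\int\bar uv$, and let $\|\cdot\|$ be the $L^2$ norm. The particle number is $N=\|u\|^2+2\|v\|^2$, and the energy is

$$
\begin{aligned}
E={}&\langle u,H_au\rangle+\langle v,(H_m+\varepsilon)v\rangle-2c\,\mathrm{Re}\!\int\bar vu^2\\
&+\int\Big(\tfrac{g_a}2|u|^4+g_{am}|u|^2|v|^2+\tfrac{g_m}2|v|^4+\tfrac{\gamma_a}3|u|^6+\tfrac{\gamma_m}3|v|^6\Big).
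\end{aligned}
$$

The energy space $X$ has norm $\|(u,v)\|_X^2=\langle u,H_au\rangle+\langle v,H_mv\rangle$. It embeds compactly in $L^p$ for $2\le p<\infty$.

All the nonlinearities are energy-subcritical in two dimensions, so the standard Cauchy theory applies (Ref. [12], §9.2, whose proof carries over to two components). For bounded coefficients and data in $X$ there is a unique solution, continuous in $X$, which continues as long as its norm stays bounded. It conserves $E$ and $N$. For radial coefficients it also conserves $L_z=\langle u,-i\partial_\theta u\rangle+\langle v,-i\partial_\theta v\rangle$.

We seek stationary states

$$
u=ae^{-i\mu t},\qquad v=be^{-2i\mu t},\qquad a=Ah,\qquad b=cA^2f, \tag{2}
$$

where $A>0$, $h=\alpha e^{il\theta}$, $f=Fe^{2il\theta}$, $\alpha$ is real, and $F>0$ almost everywhere. Suppose that, for a real function $U$,

$$
(H_a-\mu)h=Uh,\qquad Mf=h^2,\qquad M:=H_m+\varepsilon-2\mu. \tag{3}
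$$

Set $D=\alpha^2/F$. For any function $J$ that is positive almost everywhere, define

$$
g_a=\frac{\chi^2}{J}-\frac{U}{|a|^2}-\gamma_a|a|^2,\quad
g_{am}=-\frac{2(D-J)}{A^2FJ},\quad
g_m=\frac{2D(D-J)}{J|b|^2}-\gamma_m|b|^2. \tag{4}
$$

Substitution gives

$$
g_a|a|^2+g_{am}|b|^2+\gamma_a|a|^4=\chi^2A^2F-U,\qquad
g_{am}|a|^2+g_m|b|^2+\gamma_m|b|^4=0. \tag{5}
$$

Since $2c\bar ab=\chi^2A^2Fa$ and $Mb=ca^2$, the state (2) solves (1). This step follows the inverse approach of Ref. [7]. It remains to choose $h$, $f$ and $J$ so that the coefficients (4) are smooth and bounded, despite the zeros of $h$ and $f$, and so that the state is stable.

### Laguerre-Gauss solutions with three-body interaction.

Let $n,l\ge0$ be integers and $\mu=2n+l+1$. Put $\rho=r^2$ and $z=re^{i\theta}$, and let $L=L_n^{l}(\rho)$ be the Laguerre polynomial. Write $L^2=\sum_{j=0}^{2n}\beta_j\rho^j$. For $\varepsilon>4n+1$, define $P=\sum_{j=0}^{2n}P_j\rho^j$ by

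$$
P_{2n+1}=0,\qquad P_j=\frac{\beta_j+(j+1)(j+2l+1)P_{j+1}}{\varepsilon-4n-1+2j}. \tag{6}
$$

**Theorem 1.** *The polynomial $P$ is positive on $[0,\infty)$. For all $A,\Gamma>0$, system (1) has the solution*

$$
\Psi_a=Az^lL_n^l(r^2)\,e^{-r^2/2-i\mu t},\qquad
\Psi_m=-\frac{\chi A^2}{\sqrt2}\,z^{2l}P(r^2)\,e^{-r^2-2i\mu t} \tag{7}
$$

*with the bounded, real-analytic, radial coefficients*

$$
\begin{gathered}
g_a=\frac{\chi^2(1+\Gamma F^2)}{D+F^2}-\gamma_a|a|^2,\qquad
g_{am}=-\frac{2F(\Gamma D-1)}{A^2(D+F^2)},\\
g_m=\frac{4D(\Gamma D-1)}{\chi^2A^4(D+F^2)}-\gamma_m|b|^2,
\end{gathered}\tag{8}
$$

*where $D=L^2/P$ and $F=\rho^lPe^{-\rho}$.*

*Proof.* The function $h=z^lLe^{-\rho/2}$ is an eigenfunction of $H_a$ with eigenvalue $\mu$, so $U=0$. For a polynomial $Y(\rho)$,

$$
M(z^{2l}Ye^{-\rho})=z^{2l}e^{-\rho}\mathcal MY,\qquad
\mathcal MY=-\rho Y''+(2\rho-2l-1)Y'+(\varepsilon-4n-1)Y.
$$

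The recursion (6) says that $\mathcal MP=L^2$. Hence (3) holds.

We use the following minimum principle: *if $Y$ has positive leading coefficient and $\mathcal MY\ge0$ on $[0,\infty)$, then $Y\ge0$ there.* Indeed, at a negative minimum either $\rho>0$, $Y'=0$ and $Y''\ge0$, or $\rho=0$ and $Y'\ge0$. Both cases give $\mathcal MY<0$.

Since $P_{2n}=\beta_{2n}/(\varepsilon-1)>0$, we obtain $P\ge0$. If $P(0)=0$, then $\mathcal MP(0)\le0<L(0)^2$, a contradiction. A zero at some $\rho>0$ would have even order. Near it the term $-\rho P''$ would dominate and make $\mathcal MP$ negative. Thus $P>0$.

Now take

$$
J=\frac{D+F^2}{1+\Gamma F^2}, \tag{9}
$$

which turns (4) into (8). The functions $D$ and $F$ are analytic and bounded. Moreover $D(0)>0$, $F>0$ for $\rho>0$, and $D\to\varepsilon-1$ at infinity. Hence $D+F^2$ is bounded away from zero. ∎

The atomic field has $n$ nodal rings and vorticity $l$. The molecular field has vorticity $2l$ and no nodal rings. The parameter $\Gamma$ sets the depth of the modulation. The first two cases of (6) are

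$$
P=\frac1{\varepsilon-1}\quad(n=0),\qquad
P=\frac1{\varepsilon-1}\Big[(l+1-\rho)^2+\frac{2(l+1)}{\varepsilon-5}\Big]\quad(n=1).
$$

### Solutions with prescribed nodal curves.

The next family has no symmetry and uses a single modulated coefficient.

**Theorem 2.** *Let $\mathcal C$ be a finite union of disjoint smooth simple closed curves. Let $\varepsilon>1$ and $g_{am}=g_m=\gamma_m=0$. For every $A>0$ there is a smooth bounded $g_a$ for which (1) has a real solution of the form (2), with $\mu=1$ and Gaussian decay, such that $b>0$ and $a$ vanishes exactly on $\mathcal C$ and changes sign across it.*

*Proof.* We take $l=0$ and $J=D$. Then (4) gives $g_{am}=g_m=0$ and

$$
g_a=\frac{\chi^2A^2f-U}{A^2h^2}-\gamma_aA^2h^2. \tag{10}
$$

We must solve (3) so that the numerator vanishes to second order on $\mathcal C$.

*Step 1: a first solution of (3).* Assign signs to the components of the complement of $\mathcal C$, alternating across each curve and positive at infinity. Near $\mathcal C$, let $y$ be the corresponding signed distance and $\tau$ the arclength coordinate of the nearest point.

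Choose a smooth $h_0$ that has these strict signs, equals $y\exp(-y\Delta y/2)$ near $\mathcal C$, and equals $e^{-r^2/2}$ outside a disc. Then $\Delta h_0=0$ on $\mathcal C$. Hence $U_0=(H_a-1)h_0/h_0$ is smooth and compactly supported.

Here $M\ge\varepsilon-1>0$, and $M^{-1}$ has a positive kernel given by Mehler's formula. Thus $f_0=M^{-1}h_0^2$ is smooth and positive. Since $Me^{-r^2}=(\varepsilon-1)e^{-r^2}$, the comparison principle outside a large disc gives

$$
C^{-1}e^{-r^2}\le f_0\le Ce^{-r^2}. \tag{11}
$$

In particular, $D_0=h_0^2/f_0$ is bounded.

*Step 2: a correction in a thin layer.* Let $\zeta$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. For smooth functions $k_0,k_1$ on $\mathcal C$ and small $\delta>0$, put

$$
f=f_0+\zeta(y/\delta)\,y^6\,[k_0(\tau)+k_1(\tau)y].
$$

Call a smooth function supported in $|y|\le\delta$ *uniform* if each of its derivatives $(y\partial_y)^i\partial_\tau^j$ is bounded independently of $\delta$. Then $Mf=h_0^2+y^4\Xi$ with $\Xi$ uniform. For small $\delta$, define

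$$
h=h_0G,\qquad G=(1+y^4\Xi/h_0^2)^{1/2}=1+y^2\Theta,
$$

where $\Theta$ is uniform. The pair $(h,f)$ solves (3) exactly, with

$$
U=U_0-G^{-1}\Big(\tfrac12\Delta G+\frac{\nabla h_0\cdot\nabla G}{h_0}\Big).
$$

The vector field $\nabla h_0/h_0-\nabla y/y$ is smooth near $\mathcal C$, and $y^{-1}\partial_yG=(2+y\partial_y)\Theta$. So $U-U_0$ is uniform. For fixed $k_0,k_1$, it follows that as $\delta\to0$,

$$
\|U-U_0\|=O(\delta^{1/2}),\qquad h/h_0\to1,\quad f/f_0\to1\quad\text{uniformly}. \tag{12}
$$

*Step 3: matching on $\mathcal C$.* Let $K(\tau)$ be the value of $\Delta y$ on $\mathcal C$. Taylor expansion gives

$$
\Theta=-\tfrac{15}4k_0-\big(\tfrac{21}4k_1+\tfrac92Kk_0\big)y+O(y^2),
$$

$$
U=U_0+\tfrac{45}4k_0+\big(\tfrac{63}2k_1+27Kk_0\big)y+O(y^2).
$$

The condition $U=\chi^2A^2f_0+O(y^2)$ therefore determines $k_0$ and then $k_1$, independently of $\delta$. With this choice, (10) is smooth across $\mathcal C$. It is bounded at infinity by (11). ∎

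Taking $\mathcal C$ to be small circles gives any finite array of density packets. Nested and irregular patterns are also allowed.

### Nonlinear stability analysis.

For a solution $(u,v)$, let

$$
d(t)=\min_\phi\|(u(t),v(t))-(e^{i\phi}a,e^{2i\phi}b)\|_X .
$$

The state $(a,b)$ is *orbitally stable* if solutions with small $d(0)$ are global and $\sup_td(t)\to0$ as $d(0)\to0$.

We call it *robustly stable* if there are $C,d_0>0$ with the following stronger property. Suppose that $g_a,g_{am},g_m,\gamma_a,\gamma_m$ are changed by real static functions of modulus at most $\sigma\ge0$, and that $d(0)^2+\sigma\le d_0$. Then the solution of the changed system is global, and

$$
d(t)^2\le C\,[\,d(0)^2+\sigma\,]\qquad\text{for all }t. \tag{13}
$$

No symmetry is imposed on the perturbations. The relevant measure of amplitude is

$$
\lambda=2cA=\sqrt2\,\chi A .
$$

**Theorem 3.**

*(i) Let $n=0$, $\varepsilon>1$ and $\Gamma>1/(\varepsilon-1)$. For every $l\ge0$ and every $A>0$, the state (7) is orbitally stable. Up to a global phase, it is the unique minimizer of $E$ at its own values of $N$ and $L_z$.*

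*(ii) Let $n,l\ge0$ be arbitrary, and suppose that*

$$
\varepsilon>4n+1\quad\text{if }l=0,\qquad
\varepsilon\ge(8l^2+10)(2n+l+1)\quad\text{if }l\ge1. \tag{14}
$$

*There is $\Gamma_0(n,l,\varepsilon)$, and for each $\Gamma\ge\Gamma_0$ there is $\lambda_0(n,l,\varepsilon,\Gamma)$, such that (7) is robustly stable for all $\lambda\ge\lambda_0$.*

*(iii) For every $\mathcal C$ and $\varepsilon>1$ there is $\lambda_0$ such that, for each $\lambda\ge\lambda_0$, the state of Theorem 2 is robustly stable when the layer width $\delta$ is small enough.*

*In (ii) and (iii) the state is a strict local minimizer of $E$ at fixed $N$, up to a global phase. The thresholds do not depend on the three-body coefficients.*

*Proof of (i).* Here $D=\varepsilon-1$ is constant, and $W:=g_m+\gamma_m|b|^2$ is positive. Put $\bar\partial=\partial/\partial\bar z$. We use

$$
H_a+i\partial_\theta-1=\tfrac12(2\bar\partial+z)^*(2\bar\partial+z),\qquad
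H_m+i\partial_\theta-1=(\bar\partial+z)^*(\bar\partial+z).
$$

Inserting (4) shows that, up to an additive constant, $E-L_z-N$ equals

$$
\begin{aligned}
&\tfrac12\|(2\bar\partial+z)u\|^2+\|(\bar\partial+z)v\|^2+D\Big\|v-\frac{cu^2}{D}\Big\|^2
+\frac12\int W\Big(|v|^2-\frac{c^2|a|^2|u|^2}{D^2}\Big)^2\\
&+\frac{\gamma_a}6\int(|u|^2-|a|^2)^2(2|u|^2+|a|^2)+\frac{\gamma_m}6\int(|v|^2-|b|^2)^2(2|v|^2+|b|^2).
\end{aligned}\tag{15}
$$

Every term is nonnegative and vanishes at $(a,b)$. Conversely, if (15) vanishes, then $ue^{r^2/2}$ is entire, $v=cu^2/D$, and $|u|^2(|u|^2-|a|^2)=0$. Hence $(u,v)$ is either zero or of the form $(e^{i\phi}a,e^{2i\phi}b)$. This proves the minimizing property.

Stability follows by the argument of Cazenave and Lions [13]. Suppose that a sequence of solutions with $d(0)\to0$ reaches a fixed distance $d_1>0$. The states reached are bounded in $X$, so a subsequence converges weakly in $X$ and strongly in each $L^p$, $2\le p<\infty$. The limit has the particle number of $(a,b)$. By conservation and weak lower semicontinuity it makes (15) vanish, so it lies on the orbit of $(a,b)$. Convergence of $E$ then gives convergence of the $X$ norms, and hence strong convergence in $X$. This contradicts $d_1>0$. ∎

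For (ii) and (iii) we compute the Hessian. Perturb $(a,b)$ by

$$
\xi=(\xi_1+i\xi_2)e^{il\theta},\qquad w=(w_1+iw_2)e^{2il\theta},
$$

with $\xi_j,w_j$ real. By (4) and (5), the quadratic term $Q$ of $E-\mu N$ is $\langle\xi,(H_a-\mu)\xi\rangle+\langle w,Mw\rangle$ plus the integral of

$$
\begin{aligned}
&\Big(\frac{\lambda^2\alpha^2}{J}-3U+2\gamma_a|a|^4\Big)\xi_1^2+(\lambda^2F-U)\xi_2^2\\
&+\Big(\frac{4D(D-J)}{J}+2\gamma_m|b|^4\Big)w_1^2-2\lambda\alpha\Big(\frac{2D-J}{J}\xi_1w_1+\xi_2w_2\Big).
\end{aligned}
$$

Completing the squares gives the central identity

$$
\begin{aligned}
Q={}&\langle\xi,(H_a-\mu)\xi\rangle-\int U(3\xi_1^2+\xi_2^2)+R[w]
+2\int(\gamma_a|a|^4\xi_1^2+\gamma_m|b|^4w_1^2)\\
&+\int\frac{[\lambda\alpha\xi_1-(2D-J)w_1]^2}{J}+\int\frac{(\lambda F\xi_2-\alpha w_2)^2}{F},
\end{aligned}\tag{16}
$$

where

$$
R[w]=\langle w,Mw\rangle-\int(Jw_1^2+Dw_2^2).
$$

For an excited state, the first term of (16) has negative directions. The next lemma shows that the last two terms remove all of them at large $\lambda$, provided that the molecular form $R$ has a gap.

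**Lemma 1.** *Consider a state (2)–(4) with bounded fields and coefficients. Suppose that there are constants $C_0,\kappa>0$ and a bounded function $h_0$, nonzero almost everywhere, such that*

*(a) $D$, $J$, $(2D-J)^2/J$, $\|U\|$ and $\|h\|/\|f\|$ are at most $C_0$, and $|h|\ge|h_0|/2$;*

*(b) $R[w]\ge\kappa\big(\|w\|^2-|\langle f,w\rangle|^2/\|f\|^2\big)$ for all $w$.*

*There is $\lambda_0$, depending only on $C_0,\kappa,\mu,h_0$, such that for $\lambda\ge\lambda_0$ the state is robustly stable and is a strict local minimizer of $E$ at fixed $N$, up to a global phase.*

**Lemma 2.** *Under (14), the states of Theorem 1 satisfy (b) for all large $\Gamma$.*

Both lemmas are proved in Methods.

*Proof of (ii).* Fix $\Gamma$ as in Lemma 2. The functions $h,f,D,J$ do not depend on $\lambda,\gamma_a,\gamma_m$. Also $U=0$, and $J$ lies between two positive constants. Thus (a) holds with $h_0=h$, and Lemma 1 applies. ∎

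*Proof of (iii).* The operator $M-D_0$ has compact resolvent and the positive zero mode $f_0$. So $0$ is its simple lowest eigenvalue. Let $2\kappa>0$ be the next one.

For each $\lambda$, use (12) to take $\delta$ so small that $\|U-U_0\|\le1$, that $h/h_0$ and $f/f_0$ lie in $[\frac12,2]$, and that $\sup|D-D_0|\le\kappa$. Since $J=D$, condition (a) holds with $C_0$ independent of $\lambda$.

Moreover $R[w]=\langle w,(M-D)w\rangle$ and $(M-D)f=0$. By the min-max principle, the second eigenvalue of $M-D$ is at least $\kappa$. This gives (b), and Lemma 1 applies. ∎

## Discussion

Compared with Ref. [11], the states above have uniform nonzero coupling, and their stability is nonlinear, proved, and available for every number of nodes. They also differ in regularity. The coefficients in Ref. [11] contain inverse powers of a Kummer factor and diverge on its zeros. The rational solutions there, as printed, grow along lines parallel to the diagonal and are not square integrable. Here all coefficients are smooth and bounded, and all states have finite energy. Our labels $(n,l)$ count rings and vorticity, whereas those of Ref. [11] count packets in two directions. Arrays of packets are covered by Theorem 2.

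The coupling is essential for the minimizing property, as a standard argument shows. Suppose that $\chi=0$, that the coefficients are bounded, and that $a$ is real and changes sign. Then $a$ is a zero mode, but not the ground state, of

$$
T=H_a-\mu+g_aa^2+g_{am}|b|^2+\gamma_aa^4 .
$$

Let $q$ be the real ground state of $T$ with $\|q\|=\|a\|$. Replacing $a$ by $a\cos s+iq\sin s$ preserves both populations. It changes $E$ by $s^2\langle q,Tq\rangle+O(s^4)$, which is negative for small $s\neq0$. So without coupling, no bounded modulation makes such a state a local minimum.

With coupling, the last term of (16) blocks this deformation. It locks the atomic phase to half the molecular phase modulo $\pi$, so that a nodal curve becomes an Ising wall. The Ising symmetry of atomic-molecular superfluids [14] and the stabilization of dark solitons by parametric forcing [15] are known ideas. So is the pinning of Ginzburg-Landau vortices by a variable coefficient [16]. Identity (15) uses the common Landau-level structure of atoms and molecules, which Cooper used for the quantum many-body problem [17].

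The single-coefficient result tolerates background interactions. Multiplying both fields by $\chi$ replaces $(\chi,g,\gamma)$ by $(1,g/\chi^2,\gamma/\chi^4)$. At fixed $\lambda$, any given constants $g_{am},g_m,\gamma_a,\gamma_m$ are therefore errors of size $\sigma=O(\chi^{-2})$. By (13), for large $\chi$ the prescribed pattern persists for all times with relative error $O(1/\chi)$.

The results have limitations. Each state needs its own modulation profile, and the coefficients may change sign. In Theorem 2, $g_a$ varies sharply near $\mathcal C$. The thresholds $\Gamma_0$ and $\lambda_0$ come from compactness arguments, and we have not evaluated them or the constants in (13). Inelastic losses lie outside model (1).

In summary, uniform atom-molecule coupling and bounded space-modulated interactions support exact, nonlinearly stable matter waves with every radial and angular quantum number, and with every finite pattern of disjoint closed nodal curves.

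## Methods

### Proof of Lemma 1.

Let $N_1(\xi,w)=2\,\mathrm{Re}(\langle a,\xi\rangle+2\langle b,w\rangle)$ be the first variation of $N$. Define

$$
\mathcal Y=\{(\xi,w)\in X:\mathrm{Im}\langle f,w\rangle=0\},\qquad \mathcal T=\mathcal Y\cap\ker N_1 .
$$

*Positivity on $\mathcal T$.* On $\mathcal T$ we have $|\langle f,w\rangle|\le\|h\|\|\xi\|/\lambda$. For $\lambda\ge1$, conditions (a) and (b) give

$$
R[w]\ge\kappa\|w\|^2-\kappa C_0^2\|\xi\|^2 .
$$

Put $\eta=\min(1,\kappa/(2C_0))$, and use $(p-q)^2\ge\eta(p^2/2-q^2)$. Since $F=\alpha^2/D\ge\alpha^2/C_0$, the last two terms of (16) are together at least

$$
\frac{\eta\lambda^2}{8C_0}\int|h_0|^2|\xi|^2-\frac\kappa2\|w\|^2 .
$$

By the Gagliardo-Nirenberg inequality,

$$
3\int|U||\xi|^2\le3C_0\|\xi\|_{L^4}^2\le\tfrac12\langle\xi,H_a\xi\rangle+C_1\|\xi\|^2,
$$

where $C_1$ depends only on $C_0$. Therefore, on $\mathcal T$,

$$
Q\ge\Big\langle\xi,\Big(\tfrac12H_a+\frac{\eta\lambda^2}{8C_0}|h_0|^2\Big)\xi\Big\rangle-(\mu+C_1+\kappa C_0^2)\|\xi\|^2+\frac\kappa2\|w\|^2. \tag{17}
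$$

The lowest eigenvalue of the operator in (17) tends to infinity with $\lambda$. Otherwise, a sequence of its normalized ground states would be bounded in the energy norm. A subsequence would converge in $L^2$ to a unit vector $\xi$ with $h_0\xi=0$, which is impossible.

Hence $Q\ge\|\xi\|^2+\frac\kappa2\|w\|^2$ on $\mathcal T$ for $\lambda\ge\lambda_0(C_0,\kappa,\mu,h_0)$. From now on the state is fixed, and constants may depend on it. Since $Q-\|\cdot\|_X^2$ is a bounded form on $L^2$, the form $Q$ is coercive on $\mathcal T$ in the $X$ norm.

*The Lyapunov functional.* The rest is the classical energy method [18, 19]. Every element of $\mathcal Y$ is an element of $\mathcal T$ plus $(a,0)N_1/(2\|a\|^2)$. By Young's inequality, $Q+\nu N_1^2$ is coercive on $\mathcal Y$ for large $\nu$. Let

$$
\mathcal L=E-\mu N+\nu\,(N-N[a,b])^2-(E-\mu N)[a,b].
$$

This functional is invariant under $(u,v)\mapsto(e^{i\phi}u,e^{2i\phi}v)$, and

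$$
\mathcal L[a+\xi,b+w]=Q+\nu N_1^2+O(\|(\xi,w)\|_X^3).
$$

Consider a configuration at small distance $d$ from the orbit, and rotate its phase so that the nearest point is $(a,b)$. Since $\langle f,b\rangle>0$, a further rotation by an angle $O(d)$ makes $\langle f,v\rangle$ real. The perturbation then lies in $\mathcal Y$ and has norm between $d$ and $Cd$. Consequently, for some $d_1>0$,

$$
C^{-1}d^2\le\mathcal L\le Cd^2\qquad\text{when }d\le d_1 .
$$

This proves strict local minimality at fixed $N$.

If the coefficients are changed by at most $\sigma$, the correspondingly changed functional is conserved. It differs from $\mathcal L$ by at most $C\sigma$ on $\{d\le d_1\}$. So (13) holds as long as $d(t)\le d_1$. For small $d_0$, continuity prevents $d(t)$ from reaching $d_1$. The solution is therefore bounded in $X$ and global. ∎

### The bound $D\le\varepsilon$.

Lemma 2 uses this bound for the states of Theorem 1. Let primes denote $d/dr$, and put $V=l^2/r^2+r^2-2\mu$, so that $\alpha''+\alpha'/r=V\alpha$. The Sonin-type function $Z=\alpha'^2-V\alpha^2$ satisfies

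$$
(r^2Z)'=4r(\mu-r^2)\alpha^2 .
$$

Thus $r^2Z$ first increases and then decreases. It vanishes at $0$ and at infinity, so $Z\ge0$. A direct computation gives

$$
M(h^2)=(\varepsilon\alpha^2-Z/2)\,e^{2il\theta}.
$$

Hence $\mathcal M(P-L^2/\varepsilon)\ge0$. The leading coefficient of $P-L^2/\varepsilon$ is $\beta_{2n}/[\varepsilon(\varepsilon-1)]>0$. The minimum principle gives $P\ge L^2/\varepsilon$, that is, $D\le\varepsilon$.

### Proof of Lemma 2.

Write $R=R_\infty-\int Jw_1^2$. We first show that $R_\infty\ge0$, with equality only for real multiples of $if$.

*Angular decomposition.* Take $w\in C_c^\infty(\mathbb R^2\setminus\{0\})$. Such functions are dense in the energy space, because a point has zero capacity in the plane. Since $(M-D)f=0$, integration by parts gives, for $q\in C_c^\infty(0,\infty)$,

$$
\mathcal P[q]:=\int_0^\infty\Big[\tfrac14|q'|^2+(V+\varepsilon-D)|q|^2\Big]r\,dr
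=\frac14\int_0^\infty F^2|(q/F)'|^2\,r\,dr\ge0. \tag{18}
$$

Expand $w_1=\sum p_m(r)e^{im\theta}$ and $w_2=\sum q_m(r)e^{im\theta}$. Then $R_\infty=2\pi\sum_mR_m$, where

$$
R_m=\mathcal P[p_m]+\mathcal P[q_m]+\int_0^\infty\Big[D|p_m|^2+\frac{m^2(|p_m|^2+|q_m|^2)+8l\,\mathrm{Re}(im\,\bar p_mq_m)}{4r^2}\Big]r\,dr. \tag{19}
$$

If $l=0$ or $m=0$, every term is nonnegative.

*The modes $l\ge1$, $m\ne0$.* Put $x=8\mu r^2$ and $\varphi=\arctan\sqrt x$. Then $\cos^2\varphi=1/(1+x)$ and $r^2\varphi'^2=x/(1+x)^2$. The localization identity reads

$$
\mathcal P[q]=\mathcal P[q\cos\varphi]+\mathcal P[q\sin\varphi]-\frac14\int\varphi'^2|q|^2\,r\,dr .
$$

We bound the second term below by zero, using (18). In the first term we drop the derivative and use $V+\varepsilon-D\ge l^2/r^2-2\mu$, which follows from $D\le\varepsilon$. This gives

$$
\mathcal P[q]\ge\int\Big[\frac{4l^2-x}{1+x}-\frac{x}{(1+x)^2}\Big]\frac{|q|^2}{4r^2}\,r\,dr .
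$$

Also,

$$
\mathcal P[p]+\int D|p|^2\,r\,dr\ge\int\Big(\frac{l^2}{r^2}+\varepsilon-2\mu\Big)|p|^2\,r\,dr .
$$

Set $S=4l^2+m^2$ and $k=(\varepsilon-2\mu)/(2\mu)$. Then

$$
R_m\ge\int\frac{B_1|p_m|^2-8l|m||p_m||q_m|+B_2|q_m|^2}{4r^2}\,r\,dr, \tag{20}
$$

where

$$
B_1=S+kx,\qquad (1+x)B_2=S+(m^2-1)x-\frac{x}{1+x}.
$$

The last expression is at least $S+(m^2-2)x$, and it is also at least $S-1$. Therefore

$$
(1+x)B_1B_2\ge S^2+x\,[\,S(m^2-2)+k(S-1)\,].
$$

Condition (14) says that $k\ge4l^2+4$. Since $S\ge4l^2+1$ and $l\ge1$, it follows that $k(S-1)>(4l^2+2)S$. The bracket thus exceeds $S^2$. For $r>0$ we conclude that

$$
B_1B_2>S^2\ge16l^2m^2 .
$$

So the integrand of (20) is positive definite at every $r>0$.

*The kernel.* By density, $R_\infty\ge0$ on the whole energy space. Suppose that $R_\infty[w]=0$, and approximate $w$ by test functions as above. The Fourier coefficients converge in $H^1$ on compact subintervals of $(0,\infty)$, so the nonnegative lower bounds from (18)–(20) pass to the limit there. They give $p_m=q_m=0$ for $m\ne0$, as well as $p_0=0$ and $q_0/F$ constant. Hence $w$ is a real multiple of $if$.

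The form $R_\infty$ differs from $\langle w,H_mw\rangle$ by a form that is bounded on $L^2$, and hence compact in the energy norm. So there is $\kappa>0$ such that

$$
R_\infty[w]\ge2\kappa\langle w,H_mw\rangle\qquad\text{when }\mathrm{Im}\langle f,w\rangle=0 .
$$

*Finite $\Gamma$.* By (9), $J\le D+F^2$, and $J\to0$ for each $r>0$ as $\Gamma\to\infty$. For any $r_1>0$,

$$
\int J|w|^2\le\|J\|_{L^2(r<r_1)}\|w\|_{L^4}^2+r_1^{-2}\sup(D+F^2)\,\|rw\|^2 .
$$

Choosing first $r_1$ and then $\Gamma$ large makes the right side at most $\kappa\langle w,H_mw\rangle$. Since $H_m\ge1$, we get $R[w]\ge\kappa\|w\|^2$ whenever $\mathrm{Im}\langle f,w\rangle=0$.

Finally, $Mf=Df$ implies that $R[w+isf]=R[w]$ for all real $s$. Subtracting from a general $w$ its component along $if$ gives (b). ∎
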